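\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4}

\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\AGaL}{\mathrm{A\Gamma L}}
\newcommand{\tenscat}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
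\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Extension of constants in PV-theory]{The optimal extension of constants in Picard-Vessiot theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the field of constants is not algebraically closed, Picard-Vessiot rings exist in general only after a finite extension of the constants. We determine, for every $n$, the exact degree needed for objects of rank $n$. It is an explicit number $D(n)\leq 2^{n-1}$, and the extension can be chosen separable.\\
The bound holds in the categorical framework of Maurischat, over arbitrary constants. For every $n$ it is attained by a system of ordinary differential equations.
\end{abstract}

\maketitle

\section{Introduction}

A linear differential equation over a field with constants $k$ need not have a Picard-Vessiot ring (PV-ring); Seidenberg \cite{Se} gave an example of order two. By Deligne's work \cite[Cor.~6.20, Ch.~9]{De}, the obstruction disappears over a finite extension of $k$. Maurischat \cite[Thm.~5.18]{Mau} proved such an existence theorem in a framework which includes differential, iterative differential and difference modules. These results do not say how large the extension has to be.

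In this article we answer that question. Write $n$ as a sum of $u$ numbers of the form $2^i$ and $v$ numbers of the form $3\cdot 2^i$, where $i\geq0$ may vary. Let $\lambda(n)$ be the least possible value of $2^u(8/3)^v$, and put
$$D(n):=2^n/\lambda(n).$$
For $n=1,\dots,12$ this gives $1,2,3,8,8,24,24,128,128,256,384,1536$. One has $D(n)\leq 2^{n-1}$, with equality if $n$ is a power of $2$.

Our main result is that \emph{every dualizable object of rank $n$ has a PV-ring over a separable extension of the constants of degree at most $D(n)$} (Thm.~\ref{thm:pv}). There is no hypothesis on $k$ or on the Galois group scheme. \emph{The bound is optimal for every $n$}: there is a differential module of rank $n$ for which the degree of every such extension is divisible by $D(n)$ (Thm.~\ref{thm:sharp}). The same bound holds for gerbes with a faithful vector bundle of rank $n$ (Thm.~\ref{thm:gerbe}), for homogeneous spaces of $\GL_n$, and for fields of definition of structures on $\mathbb P^{n-1}$ (Cor.~\ref{cor:moduli}).

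\medskip

\paragraph{\bf Earlier bounds}
The closest earlier result comes from the study of fields of moduli. Answering a question of Doyle and Silverman \cite{DS}, Bresciani \cite{Br} proved in characteristic zero that a structure on $\mathbb P^{N}$ with finite automorphism group is defined over an extension of its field of moduli of degree at most a constant $C_N$. He indicates that his method would give something like a tower of three factorials, and that the best value of $C_2$ is $3$ or $4$. The value $C_1=2$ is due to Hidalgo \cite{Hi}. We show that $C_N=D(N+1)\leq 2^N$ is admissible; in particular the best value of $C_2$ is $3$.

Bresciani and Yang \cite{BY} classify, in characteristic zero, the representations of finite groups of dimension at most $3$ for which no extension is ever needed. They use direct summands of permutation lattices to neutralize gerbes with diagonalizable band, as we do in Section~\ref{sec:setup}. Our first reduction extends a theorem of Springer \cite[Thm.~3.4]{Sp} to imperfect fields and non-smooth groups, in the form needed here. Through \cite{GMP}, \cite{Mar} and \cite{RD}, the upper bound depends on the classification of finite simple groups.

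\medskip

\paragraph{\bf Abstract setting}
As in \cite{Mau}, $\C$ is a cocomplete abelian symmetric monoidal category with simple unit $\mathbf 1$, and $k=\mathrm{End}(\mathbf 1)$ is its field of constants. We are given a faithful exact additive tensor functor $\upsilon$ from $\C$ to the quasi-coherent sheaves on a scheme. It preserves inductive limits, and objects with finitely generated image are dualizable. The rank of a dualizable $M$ is that of the vector bundle $\upsilon(M)$. A PV-ring for $M$ is a simple algebra $R$ in $\C$ with constants $k$, minimal with the property that $R\otimes M$ is a trivial $R$-module. A PV-ring \emph{over $\ell$} is one for $M\otimes_k\ell$ in the category of $(\mathbf 1\otimes_k\ell)$-modules.

\medskip

\paragraph{\bf The function $D$}
Let $s(m)$ be the sum of the binary digits of $m$. Working summand by summand, one gets
\begin{equation}\label{eq:lambda}
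\lambda(a+b)\leq\lambda(a)\lambda(b),\qquad \lambda(2a)\leq\lambda(a),\qquad \lambda(3a)\leq\lambda(a)^{3/2}.
\end{equation}
Hence $\lambda(ma)\leq\lambda(a)^{s(m)}$ and $2\leq\lambda(a)\leq a+1$. The only values of $\lambda$ below $16/3$ are $2$, $8/3$ and $4$. Furthermore,
\begin{equation}\label{eq:D}
D(a)D(b)\leq D(a+b),\qquad D(b)^mD(m)\leq D(bm).
\end{equation}
Indeed, the second inequality reads $\lambda(bm)\leq\lambda(m)(\lambda(b)/2)^m$, so it suffices to take $m=2^i$ or $3\cdot2^i$. It is clear if $m$ or $b$ is a power of $2$. Otherwise $\lambda(bm)\leq\lambda(b)^{3/2}\leq\lambda(b)^3/3$, which is enough.

\medskip

Section~\ref{sec:gerbes} reduces arbitrary gerbes to almost monomial ones, and Section~\ref{sec:setup} turns the problem into one on finite groups. That problem is solved in Sections~\ref{sec:blocks} to~\ref{sec:transitive}. The existence theorem is deduced in Section~\ref{sec:existence}, and the examples are constructed in Section~\ref{sec:optimal}.

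\section{A reduction theorem for gerbes}\label{sec:gerbes}

Gerbes are fppf gerbes over a field, with affine automorphism groups of finite type. The \emph{band} is the automorphism group scheme of a geometric point. A \emph{subgerbe}, resp.~a \emph{quotient}, is a morphism which is injective, resp.~surjective, on bands. A normal subgroup of the automorphism groups which is functorial in the object defines a quotient. The fibre over an object of the quotient is a gerbe whose band is this subgroup.

An \emph{object of degree $d$} is an object over a separable field extension of degree $d$. An open subgroup of index $d$ of the \'etale fundamental group $\pi_1(\G)$ defines a cover of $\G$, which is a gerbe over a separable extension of degree at most $d$. Until Theorem~\ref{thm:gerbe}, all base fields are infinite.

\begin{thm}\label{thm:minimal}
Every gerbe over $k$ has a subgerbe with band $G$ such that $G^0$ is of multiplicative type and $\pi_0(G)$ is nilpotent of order invertible in $k$.
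\end{thm}

\begin{proof}
By Noetherian induction we may assume that the gerbe has no proper subgerbe. This property passes to quotients. We use the Frattini argument in the following form. Suppose that a collection of subgroups is functorial in the object and is locally a single conjugacy class. Then the pairs consisting of an object and such a subgroup form a subgerbe. Hence the subgroup is unique and normal.

\textbf{1) The group of components.}
One has $H^2(k,U)=0$ for every commutative unipotent group scheme $U$ (\cite[Lemma 3.3]{TV}). So no quotient has a non-trivial unipotent band. By the Frattini argument the Sylow subgroups of $\pi_0(G)$ are normal. Thus $\pi_0(G)$ is nilpotent, and its order is invertible in $k$.

\textbf{2) Complements.}
Assume that $G^0$ is infinitesimal, or commutative and unipotent. For a finitely generated $\bar k$-algebra $A$, the group $G^0(A)$ has a finite $G(A)$-stable series with abelian factors on which $|\pi_0(G)|$ is invertible. (In the first case use the powers of the nilradical of $A$.) Hence complements to $G^0$ exist over $\bar k$, and any two over $A$ are conjugate. The complement is therefore normal, and there is a quotient with band $G^0$.

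\textbf{3) Smooth bands.}
If $G$ is smooth, its maximal torus is normal. Divide by it, and then by the derived group of the new identity component. Steps 2 and 1 show that the resulting identity component is trivial. Hence $G^0$ is a torus.

\textbf{4) General bands.}
Let $\mathrm{char}\,k=p>0$, let $\Fr:G\to G^{(p)}$ be the relative Frobenius, and let $G_r$ be the $r$-th Frobenius kernel. We use induction on an $r$ for which $G/G_r$ is smooth. Divide by the largest connected central subgroup of $G^0$ of multiplicative type. Normal subgroups of multiplicative type in connected groups are central, and connected extensions of groups of multiplicative type are of multiplicative type. So $G^0$ now has no non-trivial connected normal subgroup of multiplicative type. Assume that $G^0\neq1$.

We first find a non-trivial subgroup $\mu'\subseteq G_1^{(p)}$ of multiplicative type which is functorial in the object. By induction $\Fr(G)^0\cong(G/G_1)^0$ is of multiplicative type. If it is non-trivial, let $\mu'$ be its Frobenius kernel. Otherwise Step 2 allows us to assume $G=G_1$. Automorphisms of objects then act trivially on $G^{(p)}$, which therefore descends to a group scheme over $k$. By Step 1 it is not unipotent. As $k$ is infinite, its Lie algebra has an element which is not $p$-nilpotent, and a high $p$-power of this element generates a subgroup $\mu'$ as required.

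Now consider the subgroups $\mu\subseteq G_1$ of multiplicative type with $\mu^{(p)}=\mu'$. Over $\bar k$ there is exactly one, say $j:\mu_0\hookrightarrow G_1$. Frobenius pullback does not change character groups. So over a $\bar k$-algebra, every such $\mu$ is the image of a unique homomorphism $\varphi:\mu_0\to G_1$ with $\varphi^{(p)}=j^{(p)}$. These $\varphi$ form the fibre $P$ through $j$ of the Frobenius morphism of the scheme $\underline{\mathrm{Hom}}(\mu_0,G_1)$.

Let $\mathfrak g=\mathrm{Lie}(G)$. As $H^1(\mu_0,\mathfrak g)=0$, the tangent space at $j$ has dimension $d=\dim\mathfrak g/\mathfrak g^{\mu_0}$. Hence $P$ has length at most $p^d$. But $P$ contains the orbit $G_1/C_{G_1}(\mu_0)$. This has length $p^d$, since the centralizer has height at most one and Lie algebra $\mathfrak g^{\mu_0}$. So $P$ is a single orbit, and $\mu_0$ is normal by the Frattini argument. This is a contradiction.
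\end{proof}

\begin{defn}
A \emph{Heisenberg bundle} on a stack is a vector bundle $W$, of rank $w$ invertible in $k$, together with a finite \'etale commutative subgroup $V\subseteq\PGL(W)$ of order $w^2$ and squarefree exponent. We require that the commutator pairing $V\times V\to\Gm$ is non-degenerate, and that automorphisms of objects act on $\mathbb P(W)$ through $V$. For $w=1$ this is just a line bundle.
\end{defn}

The next statement is a version of classical Clifford theory.

\begin{cor}\label{cor:clifford}
Let $\G$ have a band as in Theorem~\ref{thm:minimal}, and let $M$ be an indecomposable vector bundle on $\G$. Then $M$ is the direct image of a Heisenberg bundle $(W,V)$ on a connected finite \'etale cover $\Omega\to\G$, where $V$ is a semisimple $\pi_1(\Omega)$-module.
\end{cor}

\begin{proof}
Write $M$ as the direct image of a nowhere zero bundle $W$ on a finite \'etale cover $\Omega$ of maximal degree. Then $\Omega$ is connected. Its band is linearly reductive, so $\mathrm{End}(W)$ is a separable algebra. If $W$ were geometrically reducible, a maximal \'etale subalgebra would give a larger cover. So $W$ is geometrically irreducible. Likewise, a functorial subgroup of multiplicative type of $\GL(W)$ consists of scalars, as otherwise its eigenspaces would give a larger cover. This applies to the image of $G^0$.

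The image $V$ of the band in $\PGL(W)$ is thus finite nilpotent, of order invertible in $k$. Its preimage in $\GL(W)$ has class at most $2$, since in class $c\geq3$ the $(c-1)$-th term of the lower central series is commutative and not central. So $V$ is commutative. By irreducibility the pairing is non-degenerate and $|V|=w^2$. Finally, $V$ has no non-zero isotropic submodule, as its preimage would be commutative. Therefore $V$ has squarefree exponent, and every submodule is complemented by its orthogonal.
\end{proof}

\section{Codes and good subgroups}\label{sec:setup}

Let $V$ be a Galois module over a field $\ell$, of squarefree exponent and of order $w^2$ invertible in $\ell$, with a non-degenerate alternating pairing $e$ to $\Gm$. Let $\cH(V)$ be the stack of Azumaya algebras of degree $w$ with an action of $V$ whose commutator pairing is $e$. By uniqueness of the Heisenberg representation, it is a gerbe banded by $V$. An object is called \emph{split} if the algebra is split. Put $\varepsilon_0=\varepsilon_1=1$ and $\varepsilon_g=|\Sp_{2g}(2)|/(2g+2)!$ for $g\geq2$. Thus
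$$\varepsilon_2=1,\qquad\varepsilon_3=36,\qquad\varepsilon_4=13056,\qquad\varepsilon_5=51806208.$$

\begin{lemma}\label{lem:heis}
\begin{enumerate}
\item $\cH(V)$ is neutral if $w$ is odd, or if $V$ is a direct sum of two isotropic submodules. If $\cH(V')$ and $\cH(V'')$ are neutral, so is $\cH(V'\perp V'')$.
\item If $w=2^g$, then $\cH(V)$ has a split object of degree at most $\varepsilon_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For odd $w$ take the group algebra of $V$ twisted by $e^{1/2}$. For $V=U\oplus U'$ let $V$ act on the functions on $U$ by translations and by multiplication with characters. For the last claim take tensor products.

(ii) The even subsets of a set of size $2g+2$, modulo complements, form a symplectic space with pairing $(-1)^{|I\cap J|}$. The resulting map $S_{2g+2}\to\Sp_{2g}(2)$ is injective for $g\geq2$ and split surjective for $g=1$. So after a separable extension of degree at most $\varepsilon_g$, the module $V$ arises in this way from the roots of a separable polynomial $f$ of degree $2g+2$.

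By Euler's formula, the quadratic form $\Tr(x^2/f'(t))$ on $\ell[t]/(f)$ vanishes on the span of $1,\dots,t^g$. It is therefore hyperbolic, and its even Clifford algebra is $M_w(\ell)\times M_w(\ell)$. Geometrically, the primitive idempotents of $\ell[t]/(f)$ are an orthogonal basis. Conjugation by their even Clifford products gives the required action of $V$ on either factor.
\end{proof}

Let a finite group $\Pi$ act on a finite set $\Omega$, and compatibly on $X=\bigoplus_{i\in\Omega}V_i$. Here the $V_i$ are groups of order $w^2$ as above, with $\Pi$-equivariant pairings into a cyclic $\Pi$-module. For $O\subseteq\Omega$ put $X_O=\bigoplus_{i\in O}V_i$. Submodules of $X$ or $X_O$ will be called \emph{codes}.

\begin{defn}
Let $\Delta\leq\Pi$ stabilize $O$ and $C\subseteq X_O$. Consider a field $\ell$ and a homomorphism $\mathrm{Gal}_\ell\to\Delta$, with an equivariant identification of the values of the pairings with roots of unity. It turns $O$ into an \'etale algebra $E$, and the $V_i$ into a group $V$ over $E$. The Weil restriction $\cH_O=\Res_{E/\ell}\cH(V)$ is banded by $X_O$. We let $\kappa_\Delta(C)=\kappa(C)$ be the least number such that, for all these data, every subgerbe of $\cH_O$ with band $C$ has a split object of degree at most $\kappa(C)$.
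\end{defn}

Clearly $\kappa$ does not increase when $\Delta$ is replaced by a subgroup.

\begin{lemma}\label{lem:kappa}
Let $2^g$ be the largest power of $2$ dividing $w$.
\begin{enumerate}
\item If $O=O'\sqcup O''$ with $\Delta$-stable parts, then $\kappa(C)\leq\kappa(\mathrm{pr}_{O'}C)\,\kappa(C\cap X_{O''})$.
\item Let $\Delta$ permute the parts of $O=\bigsqcup O_j$, with stabilizers $\Delta_j$. If $C=\bigoplus C_j$ with $C_j\subseteq X_{O_j}$, then $\kappa_\Delta(C)\leq\prod\kappa_{\Delta_j}(C_j)$.
\item $\kappa(0)\leq w^{|O|}$. If $C$ is a direct summand of $X_O$, then $\kappa(C)\leq(\varepsilon_gw)^{|O|}$.
\item If $w=2^g$, then $\kappa(C)\leq\varepsilon_g^{|O|}[X_O:C]$.
\end{enumerate}
In particular, $\kappa(C)\leq2$ if $w=2$ and $|O|=1$.
\end{lemma}

\begin{proof}
For (i), first find a split object in the quotient with band $\mathrm{pr}_{O'}C$, and then one in the fibre. In (ii), the gerbe is the Weil restriction of its quotients with bands $C_j$, and Weil restriction multiplies the degrees of finite \'etale schemes over the geometric points.

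A central simple algebra of degree $w$ has a separable splitting field of degree at most $w$. This gives the bound for $\kappa(0)$. By Lemma~\ref{lem:heis}, $\cH_O$ becomes neutral in degree at most $\varepsilon_g^{|O|}$. If $C$ is a summand, then $H^2(C)\to H^2(X_O)$ is injective, so the subgerbe becomes neutral too. It remains to split the algebra, and (iii) follows. For (iv), the fibre of the subgerbe over a split object of $\cH_O$ is finite \'etale of degree $[X_O:C]$.
\end{proof}

A lattice $L$ for a finite group is \emph{invertible} if, for every prime $p$, the lattice $L\otimes\ZZ_p$ is a direct summand of a permutation lattice. We use the following standard facts (cf.~\cite{CTS}). The condition at $p$ can be tested on a Sylow $p$-subgroup. It is preserved by restriction, induction and extensions. A torus with invertible character lattice has only trivial torsors over a field.

\begin{defn}
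Let $\Gamma\leq\mathrm{Sym}(\Omega)$ have Fitting subgroup $\Fit(\Gamma)$. A subgroup $\Delta\leq\Gamma$ is \emph{good} if $\Delta\cap\Fit(\Gamma)=1$ and every $\Gamma$-sublattice of $\ZZ^\Omega$ is an invertible $\Delta$-lattice. If $\Gamma$ is the image of $\Pi$, we identify $\Delta$ with its preimage when it acts on codes.
\end{defn}

Subgroups of good subgroups are good. A \emph{witness at $p$} for $\Delta$ is a subgroup $U\leq\Gamma$ which contains a conjugate of a Sylow $p$-subgroup of $\Delta$ and acts semisimply on $\FF_p^\Omega$.

\begin{lemma}\label{lem:witness}
If $\Delta$ has a witness at $p$, then the lattice condition holds at $p$.
\end{lemma}

\begin{proof}
Let $P=\ZZ_p^\Omega$. Every $U$-sublattice is a summand of one of finite index. So it suffices to show that each maximal $U$-sublattice $L$ is isomorphic to $P$. Endomorphisms of $P/pP$ lift to $P$, as $P$ is a permutation module. Hence $P=\bigoplus P_j$ with $P_j/pP_j$ simple. The split surjection $P/pP\to P/L\cong P_j/pP_j$ lifts to a split surjection $\varphi:P\to P_j$. Then $L\cong\ker\varphi\oplus pP_j\cong P$.
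\end{proof}

\begin{lemma}\label{lem:trivial}
Let $w=2$, let $\Delta$ be good, and let each stabilizer $\Pi_i$ act trivially on $V_i$. Then $\kappa_\Delta(C)\leq2^{|\Omega|}$ for every $\Pi$-stable code $C$.
\end{lemma}

\begin{proof}
Here $X=S[2]$ for the torus $S=(\Res_{E/\ell}\Gm)^2$. The character lattice of $S/C$ is a $\Gamma$-sublattice of $(\ZZ^\Omega)^2$, hence invertible. So $H^2(C)\to H^2(S)$ is injective. As $\cH_\Omega$ is neutral, so is the subgerbe. Now split the algebra.
\end{proof}

\begin{defn}
A \emph{presentation} of a gerbe $\G$ consists of a finite \'etale cover $\Omega\to\G$, some line bundles on $\Omega$, and Heisenberg bundles $W_1,\dots,W_u$ of rank $w\geq2$ on $\Omega$. We require that the band permutes the geometric fibre of $\Omega$ through a nilpotent group, and that the sum of the direct images of all the bundles is faithful.
\end{defn}

We denote the geometric fibre again by $\Omega$. The group $\pi_1(\G)$ acts, through a finite quotient $\Pi$, on $\Omega$ and on the modules $X^1,\dots,X^u$ belonging to the $W_j$.

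\begin{prop}\label{prop:passage}
For every presentation there are $\Pi$-stable codes $C_j\subseteq X^j$ such that, for each good $\Delta$, the gerbe $\G$ has an object of degree at most $[\Gamma:\Delta]\prod_j\kappa_\Delta(C_j)$.
\end{prop}

\begin{proof}
Let $G'$ be the kernel of the band on $\Omega$. Let $C_j$ be the image in $X^j$ of the subgroup of $G'$ which acts by scalars on the fibres of $W_1,\dots,W_{j-1}$. Let $Z\subseteq G'$ be the subgroup which acts by scalars on all fibres. It embeds into $S=(\Gm^\Omega)^a$, where $a$ is the number of bundles. The characters of $S/Z$ form a $\Gamma$-sublattice of $(\ZZ^\Omega)^a$.

Pass to the cover of $\G$ defined by $\Delta$. The image of the band in $\Gamma$ lies in $\Fit(\Gamma)$, so this cover has band $G'$. As in Lemma~\ref{lem:kappa}(i), its quotient by $Z$ has an object of degree at most $\prod\kappa(C_j)$ at which all the algebras $\mathrm{End}(W_j)$ split. On the fibre over this object, each $W_j$ is a sum of copies of one line bundle. So the fibre is a subgerbe of $BS$ with band $Z$, where $S$ is now a quasi-trivial torus. Such a subgerbe is the gerbe of liftings of a torsor under $S/Z$. The torsor is trivial, as $\Delta$ is good.
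\end{proof}

\section{Block systems}\label{sec:blocks}

In Sections~\ref{sec:blocks} to~\ref{sec:transitive} we are in one of the following two situations, in which we attach numbers $\rho$ and $\nu(B)$ to the modules and to subsets $B\subseteq\Omega$:
$$w=2,\ u\geq0:\quad\rho=1+u,\ \nu(B)=|B|;\qquad\quad w\geq3,\ u=1:\quad\rho=w,\ \nu(B)=w|B|.$$
For a group $N$ acting on $B$ and on the $X^j_B$, we put
$$\delta(N,B):=\min_{(C_j)}\ \max_{\Delta}\ \frac{2^{\rho|B|}}{[N:\Delta]\prod_j\kappa_\Delta(C_j)}.$$
Here the $C_j\subseteq X^j_B$ are $N$-stable codes, and $\Delta$ is good for the action of $N$ on $B$. If $w=2$ and all $\kappa_\Delta(C_j)\leq2^{|B|}$, the fraction is at least $2^{|B|}/[N:\Delta]$. We write $N^B$ for the group induced on $B$ \emph{and} the $X_B^j$. An element is \emph{trivial on $B$} if it fixes all of these pointwise.

Let $N$ permute the parts of $\Omega=B_1\sqcup\dots\sqcup B_m$, with image $T\leq S_m$ and kernel $K$. The groups $A_m$ and $S_m$ are called \emph{giants}. We call the action \emph{separated} if $T$ is a giant, $m\geq5$, and the following holds. For every $i\geq3$ there are $g,h\in N$ with $gB_1=B_i$ and $hB_i=B_2$, such that on each block other than $B_i$ one of $g,h$ is trivial. Elements of this kind go back to Bochert's work on primitive groups.

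\begin{lemma}\label{lem:separated}
\begin{enumerate}
\item Let $T$ be a giant, $m\geq7$, and let $N_1$ be the stabilizer of $B_1$. If the action is not separated, then $A_{m-1}$ is a composition factor of $N_1^{B_1}/K^{B_1}$. If it is separated, the elements trivial on $B_1$ induce at least $A_{m-1}$ on the other blocks.
\item Let the action be separated, and let $Y$ be an $N$-submodule of $\ZZ^\Omega$ or of $X^j$. Let $Y'$ be the kernel of its projection to $B_1$. Then the projection of $Y'$ to $B_3\cup\dots\cup B_m$ is the direct sum of its projections to these blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a set $I$ of blocks, let $N[I]$ consist of the elements which are trivial on all other blocks. If $N[\{B_2,\dots,B_m\}]$ moves no block, the action is not separated, and $N_1^{B_1}/K^{B_1}\cong N_1/K$.

Otherwise, by normality, $N[I]$ induces at least $\mathrm{Alt}(I)$ whenever $|I|=m-1$. Let $B,B'\notin I$ be distinct. If $g\in N[I\cup\{B\}]$ stabilizes $B$ and $h\in N[I\cup\{B'\}]$ stabilizes $B'$, then $[g,h]\in N[I]$. By descending induction, $N[I]$ induces at least $\mathrm{Alt}(I)$ for $|I|\geq5$, and at least the Klein four group for $|I|=4$. Two suitable sets of size $4$ meeting only in $B_i$ show that the action is separated.

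(ii) Let $y\in Y'$ have components $y_j$. The $i$-th component of $(1-g)y$ is $y_i$, and $h$ fixes all its other components. So $Y'$ contains $(1-h)(1-g)y=y_i-hy_i$, which projects to $y_i$.
\end{proof}

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item $\delta(N,\Omega)\geq|T|^{-1}\prod_i\delta(K,B_i)$.
\item Let the action be separated, and let $N_i'$ be the common stabilizer of $B_1$, $B_2$ and $B_i$. Then $\delta(N,\Omega)\geq\frac1{m(m-1)}\prod_i\delta(N'_i,B_i)$. If $m\geq7$, then $N_i'$ induces on $B_i$ the same group as the full stabilizer of $B_i$, and this group contains $K^{B_i}$ with index at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Filter codes and lattices by the vanishing of the first components. The graded pieces are $K$-stable, and each lives on one block. Choose an optimal good $\Delta_i\leq K$ for the pieces of the codes on $B_i$, and put $\Delta=\bigcap\Delta_i$. The pieces of a lattice are $\Delta$-invertible, hence so is the lattice. An element of $\Delta\cap\Fit(\Gamma)$ maps into the Fitting subgroup of the permutation group of $K$ on each block, and is therefore trivial. Now apply Lemma~\ref{lem:kappa}(i).

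(ii) Filter by projecting first to $B_1$, then to $B_3\cup\dots\cup B_m$, and last to $B_2$. By Lemma~\ref{lem:separated}(ii), the middle piece is induced from $B_3$. Choose optimal good subgroups $\Delta_i\leq N'_i$ for $i=1,2,3$. The set $N_1'/\Delta_3$ maps onto $\{B_3,\dots,B_m\}$ with fibres of size $[N'_3:\Delta_3]$. Choose one point in each fibre, and let $\Delta$ be the stabilizer of this transversal in $\Delta_1\cap\Delta_2$. Then
$$[N:\Delta]\leq m(m-1)\,[N_1':\Delta_1]\,[N_2':\Delta_2]\,[N'_3:\Delta_3]^{m-2}.$$
For $i\geq3$, the stabilizer of $B_i$ in $\Delta$ lies in a conjugate of $\Delta_3$. As $\Fit(\Gamma)$ moves no block, we conclude as in (i), using Lemma~\ref{lem:kappa}(ii) for the middle piece. The last assertion follows from Lemma~\ref{lem:separated}(i).
\end{proof}

\section{Primitive groups}\label{sec:primitive}

Call a primitive group $H$ of degree $b$ \emph{large} if $|H|>D(b)$. By Mar\'oti \cite[Cor.~1.1]{Mar}, a primitive group which is not a giant has order less than $50\,b^{\sqrt b}$. For $b\geq54$ this is less than $2^b/(b+1)\leq D(b)$. From the list of primitive groups of smaller degree (see \cite{RD}) one reads off that every large group occurs in Table~\ref{table}. Besides the giants, the table consists of the $24$ groups of order greater than $2^{b-1}$ from \cite[Cor.~1.4]{Mar} and eight further groups.

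\begin{table}[ht]
\footnotesize
\begin{tabular}{r|l|l|r|l}
$b$&$H$&$\Delta$&$c$&witnesses\\ \hline
$\geq3$&$A_b$, $S_b$&point stabilizer&$b$&$p\nmid b$: $H$ (c); $p\mid b$: $\Delta$ (c)\\
5&$5{:}2$, $5{:}4$&point stabilizer&5&$H$ (b)\\
6&$\PSL_2(5)$, $\PGL_2(5)$&point stabilizer&6&5: $H$ (a); 2: $\Delta$ (b)\\
7&$7{:}6$&$3$&21&$H$ (b)\\
7&$\GL_3(2)$&Sylow 2-subgroup&21&see the proof\\
8&$\AGaL_1(8)$, $\AGL_3(2)$&$7{:}3$&64&7: $H$ (a); 3: $\Delta$ (b)\\
8&$\PSL_2(7)$, $\PGL_2(7)$&$7{:}3$&64&7: $H$ (a); 3: $\Delta$ (b)\\
9&$\AGaL_1(9)$, $\mathrm{ASL}_2(3)$&$\{\pm1\}$&108&$H$ (b)\\
9&$\AGL_2(3)$&diagonal matrices&108&$H$ (b)\\
9&$\PSL_2(8)$, $\PGaL_2(8)$&$7$, resp.~$7{:}3$&72&point stabilizer (b)\\
10&$\PSL_2(9)\leq H\leq\PGaL_2(9)$&$3^2$&160&$H$ (a)\\
11&$\PSL_2(11)$&$5$&132&$11{:}5$ (b)\\
11&$M_{11}$&$M_{10}$&11&2: $H$ (c); 3: $\Delta$ (a); 5: $11{:}5$ (b)\\
12&$M_{11}$&$11$&720&$H$ (a)\\
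12&$M_{12}$&$M_{10}$&132&as in degree 11\\
13&$\PSL_3(3)$&Sylow 2-subgroup&351&$H$ (c)\\
15&$\GL_4(2)$&$7$&2880&$H$ (a)\\
16&$2^4{:}A_7$, $\AGL_4(2)$&$7{:}3$&15360&$H$ (b)\\
22&$M_{22}$, $M_{22}{:}2$&$7$&126720&$H$ (a)\\
23&$M_{23}$&$7{:}3\leq2^4{:}A_7$&485760&7: $M_{22}$ (a); 3: $2^4{:}\Delta$ (b)\\
24&$M_{24}$&$23{:}11$&967680&23: $H$ (a); 11: $\Delta$ (b)
\end{tabular}
\medskip
\caption{Subgroups $\Delta\leq H$ which fix a point and have index at most $c$. In the group columns, a number denotes a cyclic group.}\label{table}
\end{table}

\begin{prop}\label{prop:table}
The subgroups $\Delta$ in Table~\ref{table} are good.
\end{prop}

\begin{proof}
As $\Fit(H)$ is trivial or regular, it meets $\Delta$ trivially. Let $O$ be an orbit of a group $U$, with $p\nmid|O|$. Then $\FF_p^O$ is semisimple if the group induced on $O$ satisfies one of the following conditions.
\begin{itemize}
\item[(a)] It is $2$-transitive, and the stabilizer of two points has order prime to $p$. Then the character of degree $|O|-1$ has defect zero.
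\item[(b)] It has a regular abelian normal subgroup. The restriction of $\FF_p^O$ to this subgroup is semisimple and multiplicity free.
\item[(c)] It is a giant, or $|O|$ is a prime for which $p$ is a primitive root. Then the vectors of sum zero form a simple module, or (b) applies.
\end{itemize}
The last column of the table lists witnesses, with the condition that holds on their non-trivial orbits. So Lemma~\ref{lem:witness} applies, except to $\GL_3(2)$ at $p=2$.

In that case a $\ZZ_2$-lattice is the sum of its invariants and of a sublattice of the $6$-dimensional irreducible representation. Let $P$ and $P'$ be the lattices of sum zero on the points and on the lines of the Fano plane. Both are summands of permutation lattices. Their reductions are indecomposable by $2$-transitivity, and have two composition factors of dimension $3$. So each has a unique maximal sublattice. The two incidence maps have composite $2$, and identify this sublattice with the other lattice. Hence every non-zero sublattice of $P$ is isomorphic to $P$ or $P'$.
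\end{proof}

\begin{prop}\label{prop:primitive}
Let $w=2$, and let $N$ permute $B$ through a group $H$ of Table~\ref{table}. Assume that in each $X^j$ the stabilizer $N_i$ acts trivially or irreducibly on $V_i$. Then $\delta(N,B)\geq2^b/c$.
\end{prop}

\begin{proof}
With one exception, we show that $\kappa_\Delta(C)\leq2^b$ for every $N$-stable code $C$. By Lemma~\ref{lem:trivial} we may assume that $V_i$ is irreducible. Then $X$ is semisimple for the kernel $K$ of $N\to H$. If $|\Delta|$ is odd, $X$ is also semisimple for $\Delta$, and Lemma~\ref{lem:kappa}(iii) applies. So let $|\Delta|$ be even, let $C\neq0$, and let $z$ be a fixed point of $\Delta$. We use Lemma~\ref{lem:kappa}(i), (iii) and (iv).

The code $C$ maps onto every $V_i$. If $\dim C=2$, project to $z$ first. If $\dim C\geq b-1$, project to $B\setminus\{z\}$ first. This projection is injective unless $C=X$, so its image has order at least $2^{b-1}$. In both cases $\kappa(C)\leq2^b$.

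It remains to consider $2<\dim C<b-1$, so that $b\geq5$. By primitivity, the kernels of the maps $C\to V_i$ are pairwise distinct. Hence every element which moves a point acts non-trivially on $C$.

For $b=5,11,13$, an element of $b$-power order shows that $\dim C\geq b-1$, as $2$ is a primitive root modulo $b$. For $b=6$, a $5$-element shows that $\dim C=4$, and it acts irreducibly. But it fixes a point and stabilizes the corresponding kernel. A giant of degree $b\geq7$ is separated by Lemma~\ref{lem:separated}(i), and part (ii) gives $\dim C\geq2+(b-2)$. So these cases do not occur.

For $M_{12}$, the group $K$ is irreducible on $V_i$, since $M_{11}$ is simple. We project to $z$, and apply the case of $M_{11}$ to the kernel.

For $\GL_3(2)$, the group $K$ acts irreducibly or trivially on $V_i$. In the first case $\dim C=4$, and the kernels are distinct simple $K$-modules. In the second case $X$ is a module for $\GL_3(2)$ on which $7{:}3$ fixes no non-zero vector. So it has no trivial composition factor, and $\dim C=3$. In both cases $C$ embeds into $X_O$, where $O$ is the $\Delta$-orbit of size $2$. We project to $O$ first.

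The exception is formed by the affine groups of degree $9$. The nine planes $V_i^*\subseteq C^*$ cannot meet pairwise. Otherwise they would lie in a $3$-dimensional space, which has only seven planes, or they would share a line, against irreducibility. So $C$ maps onto some $V_i\oplus V_{i'}$. We then replace $\Delta$ by the trivial group. Its index is at most $4c$, while $\kappa(C)\leq2^{b-2}$, and $\kappa\leq2^b$ for all other codes.
\end{proof}

\section{Transitive groups}\label{sec:transitive}

\begin{thm}\label{thm:groups}
Let $\Pi$ be transitive on $\Omega$. If $w\geq3$, assume that $V_i$ is a semisimple $\Pi_i$-module. If $w=2$, assume that $V_i$ is an irreducible $\Pi_i$-module in each $X^j$, and that the stabilizer of some block permutes it through a large primitive group. Then $\delta(\Pi,\Omega)\geq\lambda(\nu(\Omega))$.
\end{thm}

We keep these hypotheses throughout the section. For a block $B$, let $H_B$ be the group induced by its stabilizer on $B$ and the $X^j_B$. Let $x(B)$ be the minimum of $\delta(N,B)$ over all normal subgroups $N$ of $H_B$. A \emph{successor} of $B$ is a block which is minimal among those properly containing $B$.

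\begin{defn}
A block $B$ is \emph{safe} if the following hold.
\begin{itemize}
\item[(S1)] $x(B)\geq\max\{4,\lambda(\nu(B))\}$, and $x(B)\geq4.6$ if $\lambda(\nu(B))=4$.
\item[(S2)] $\delta(N,B)\geq r+1$ whenever $N$ is normal in $H_B$ and $H_B/N$ has a composition factor $A_r$ with $r\geq6$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:safe}
A successor $B'$ of a safe block $B$ is safe.
\end{lemma}

\begin{proof}
Let $B'$ consist of $m$ translates of $B$, and put $\nu=\nu(B)$. Let $N$ be normal in $H_{B'}$, with image $T\leq S_m$ and kernel $K$. Lemma~\ref{lem:step} gives $\delta:=\delta(N,B')\geq z^m/t$ with $z\geq x(B)$. Here we use part (ii), with $t=m(m-1)$, if $m\geq7$ and the action is separated. Otherwise $z=\delta(K,B)$ and $t=|T|$. We claim that
$$\delta\geq\max\{z,\ 5.6,\ \lambda(m\nu)\}.$$

\emph{Case 1: $m\leq6$.} As $z\geq4$, we have $z^m/m!\geq\max\{z,5.6\}$. By \eqref{eq:lambda} this settles $m=2,4$, and $z^{3/2}\leq z^3/6$ settles $m=3$. For $m=5,6$ we need $\lambda(\nu)^2\leq z^5/120$ and $\lambda(\nu)^{3/2}\leq z^6/720$. Both hold in each of the situations allowed by (S1): $\lambda(\nu)\leq8/3$ and $z\geq4$; $\lambda(\nu)=4$ and $z\geq4.6$; $z\geq\lambda(\nu)\geq16/3$.

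\emph{Case 2: $m\geq7$, and the action is separated or $T$ is not a giant.} Then $t\leq2^{m-1}$, or $t$ is at most the order of a non-giant in Table~\ref{table}. In both cases $t\leq4^{m-s(m)}$ and $t\leq4^m/(m+1)$. So $\delta\geq z^{s(m)}\geq\lambda(m\nu)$ and $\delta\geq m+1$.

\emph{Case 3: $m\geq7$, $T$ is a giant, and the action is not separated.} Lemma~\ref{lem:separated}(i) and (S2) give $z\geq m$. For $m\geq8$, Stirling's formula gives $m!\leq m^{m-s(m)}$, so $\delta\geq z^{s(m)}$. For $m=7$ we have $7!<7^{9/2}$, so $\delta\geq z^{5/2}\geq\lambda(\nu)\lambda(6\nu)\geq\lambda(7\nu)$.

This proves the claim, and hence (S1). For (S2), let $\hat T$ and $\hat K$ be the image and the kernel of $H_{B'}\to S_m$. If $A_r$ is a factor of $\hat T/T$, then $r\leq m$, and $T=1$ or we are in Case 2. So $\delta\geq r+1$.

Otherwise $A_r$ is a factor of $\hat K/K$. Let $J\leq\hat K$ consist of the elements which act on each translate of $B$ like some element of $K$. Let $J_i$ be the kernel of $J$ on the $i$-th translate. Then $J=KJ_i$ for all $i$, and $[J_1,\dots,J_m]=1$. So $J/K$ is nilpotent. As $\hat K/J$ is a subdirect power of $\hat K^B/K^B$, the group $A_r$ is a factor of $H_B/K^B$. By (S2) for $B$ and the last assertion of Lemma~\ref{lem:step}(ii), we get $\delta\geq z\geq r+1$.
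\end{proof}

\begin{lemma}\label{lem:start}
\begin{enumerate}
\item If $w=2$, a block of size $b\geq4$ with large primitive group is safe.
\item If $w\geq5$, a point is safe.
\item If $w=4$, a point has $x\geq4$, and its successors are safe.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A normal subgroup of a group in Table~\ref{table} occurs in the table or has order at most $c$. A normal subgroup of an irreducible subgroup of $\GL_2(2)$ is trivial or irreducible. So Proposition~\ref{prop:primitive}, or the choice $\Delta=1$, gives $\delta\geq2^b/c$. This satisfies (S1) in every row. In the situation of (S2), $N$ induces at most $b$ permutations and $r\leq b$. Hence $\delta\geq2^b/b\geq r+1$.

(ii) Every normal subgroup $N$ acts semisimply on $V$, so $\delta\geq2^w/(\varepsilon_gw)$ by Lemma~\ref{lem:kappa}(iii). A section $A_r$ of $\mathrm{Aut}(V)$ with $r\geq6$ does not exist for $w\leq7$. In general it satisfies $r\leq\log_2|\mathrm{Aut}(V)|\leq4(\log_2w)^2$. If $w\notin\{8,16,32\}$, the bound for $\delta$ is at least $w+1$ and at least $r+1$.

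Now let $w=2^g$ with $g=3,4,5$. Here $r\leq\log_2|\Sp_{2g}(2)|<2g^2+g$. If $V$ is reducible for $N$, then by semisimplicity it is a proper orthogonal sum, or a sum of two isotropic submodules. By Lemma~\ref{lem:heis} we may then replace $\varepsilon_g$ by $\varepsilon_{g-1}$. This gives $\delta\geq32$, $113$, $10280$, respectively, which suffices.

If $V$ is irreducible for $N$, the only codes are $0$ and $V$. So $\kappa\leq\varepsilon_g$, and $\delta\geq7$, $5$, $82$, respectively. This gives (S1), and (S2) for $g=5$. Finally, by \cite[Thm.~1.1]{GMP}, a primitive normal subgroup of a permutation group of degree $2^a$ has index less than $2^a$. Applied to $V\rtimes N$ in $V\rtimes H_B$, this shows that $|H_B/N|<256<|A_6|$ for $g\leq4$. So (S2) does not concern such $N$.

(iii) The bound for a point is Lemma~\ref{lem:kappa}(iii). On a successor with $m$ points, Lemma~\ref{lem:step} gives $\delta\geq4^m/t$. As $\Sp_4(2)\cong S_6$, giants of degree $m\geq8$ are separated. For giants of degree $6$ or $7$, take a good $\Delta$ of order $5$. Then $X$ is semisimple for $\Delta$, so $\delta\geq5\cdot4^m/m!>16$. In all cases $\delta\geq\max\{8,m+1\}$, which implies (S1) and (S2).
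\end{proof}

There remain two cases: $w=3$ and $B$ is a point, or $w=2$ and $B$ is a block of size $3$ with group $S_3$. In both we call the translates of $B$ \emph{cells}. One has $\nu(B)=3$, and $x(B)\geq8/3$ by Lemma~\ref{lem:kappa}(iii), resp.~Proposition~\ref{prop:primitive}.

Let $B'$ be a block consisting of $m\geq2$ cells, and let $N$ be normal in $H_{B'}$, with image $T\leq S_m$ and kernel $K$. We define the \emph{gain} $\gamma\geq1$ by
$$\delta(N,B')=\gamma\cdot(8/3)^m/|T|.$$

\begin{lemma}\label{lem:gain}
Let $T$ be transitive.
\begin{enumerate}
\item Let $Q\leq T$ be good of order prime to $3$, and let $Q'\leq Q$ be of odd order and fix a cell. Then $\gamma\geq\min\{|Q|,2|Q'|,3\}$. If $T$ is primitive, $3$ may be replaced by $3^{m-1}$.
\item Let $m=5$. Then $\gamma\geq4$ if $T=A_5$, and $\gamma\geq8$ if $T=S_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w=3$, then $X$ is semisimple for $K$, hence for the preimage of $Q$. So $\gamma\geq|Q|$, and for (ii) we take a Sylow $2$-subgroup. From now on let $w=2$.

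\textbf{1) Codes on one cell.}
The pointwise stabilizer of $B$ in $H_B$ has index $2$ in a point stabilizer, so it is irreducible on each $V_i$. Let $P$ be the Sylow $3$-subgroup of its image in $\prod_{i\in B}\GL(V_i)\cong S_3^3$. If the $V_i$ are pairwise non-isomorphic $P$-modules, then $X_B$ is simple. Otherwise $|P|=3$. The elements of the image of $H_B$ which centralize $P$ and are even on $B$ then form a normal subgroup of order $9$, for which $X_B\otimes\bar\FF_2$ is multiplicity free. In both cases $X_B$ is semisimple for $H_B$. Hence $X_{B'}$ is semisimple for $K$, and for every group containing $K$ with odd index.

Next, let $0\neq C_B\subseteq X_B$ be stable under a transitive group whose point stabilizer is irreducible on $V_i$. Its pointwise stabilizer is irreducible too, so $\dim C_B$ is even. If $\Delta$ fixes a point of $B$, then
\begin{equation}\label{eq:save}
\kappa_\Delta(C_B)\leq4=\tfrac12\cdot2^{|B|}.
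\end{equation}
Indeed, for $\dim C_B=2$ we project to the fixed point, and for $\dim C_B\geq4$ we use Lemma~\ref{lem:kappa}(iv).

\textbf{2) Good subgroups.}
Let $\Gamma\leq S_3\wr T$ be the permutation group of $N$, let $R=\Gamma\cap A_3^m$, and put $e=3^m/|R|$. A Sylow $2$-subgroup of $\Gamma\cap S_3^m$ fixes a point in each cell. It is good by the proof of Lemma~\ref{lem:step}(i). So $\gamma\geq e$ by Step 1. If the kernels of $R$ on the cells are not pairwise distinct, then $e\geq3$, and $e\geq3^{m-1}$ for primitive $T$. We may therefore assume that they are distinct. In particular $N$ is transitive.

Let $\Delta(Q)$ be a complement to $R$ in the preimage of $Q$ (Schur--Zassenhaus). It has index $|R|\,[T:Q]$, and we claim that it is good. Its intersection with $\Fit(\Gamma)$ lies in $\Fit(\Gamma\cap S_3^m)=R$, hence is trivial. There is no lattice condition at $3$. For $p\neq3$, the isotypic decomposition of a $\Gamma$-lattice $L\subseteq\ZZ_p^{B'}$ under $R$ reads $L=L^R\oplus\bigoplus L_i$, with $L_i$ supported on the $i$-th cell. Here $L^R$ is a $T$-sublattice of $\ZZ_p^m$, and $Q$ is good. The second summand is induced from a lattice for $A_3$ or $S_3$, and these groups act semisimply on $\FF_p^3$. This proves the claim.

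\textbf{3) Proof of (i).}
Call one of the given codes \emph{critical} if it is non-zero and $N_i$ is irreducible on $V_i$. All other codes have $\kappa\leq2^{3m}$ for every good subgroup, by Lemmas~\ref{lem:kappa}(iii) and~\ref{lem:trivial}. If no code is critical, $\Delta(Q)$ gains the factor $|Q|$.

Otherwise we use $\Delta(Q')$. By semisimplicity, all codes have $\kappa\leq2^{3m}$. For a critical code we first project to the fixed cell, and \eqref{eq:save} improves the bound by a factor $2$. So we gain $2|Q'|$.

\textbf{4) Proof of (ii).}
Suppose that every critical code embeds into $X_{B_1}$, where $B_1$ is the first cell. Then we use $\Delta(Q)$ for a Sylow $2$-subgroup $Q$ fixing $B_1$, project to $B_1$ first, and gain $|Q|$.

Otherwise, for some critical code the kernel of the projection to $B_1$ has non-zero projection to $B_2$. The stabilizer of $B_1$ and of a point $i\in B_2$ has index $4$ in $N_i$, so it is irreducible on $V_i$. Hence \eqref{eq:save} applies on both cells, and $\Delta(1)$ gains $4e$.

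This leaves $T=S_5$ and $e=1$. Then $\Gamma=R\rtimes\Gamma_1$ with $\Gamma_1\leq S_2\wr S_5$. Every $3$-cycle lifts to an element of order $3$ of $\Gamma_1$, and this fixes the other two cells pointwise. So the action is separated if the modules are disregarded. The proof of Lemma~\ref{lem:step}(ii) yields a good subgroup of index at most $20\cdot3^5$ which fixes a point in $B_1$ and in $B_2$. Its elements which are even on the cells form a subgroup of index at most $40\cdot3^5$, with image of odd order in $T$. Semisimplicity and both applications of \eqref{eq:save} remain valid for it. So we gain $3\cdot4$.
\end{proof}

\begin{lemma}\label{lem:cells}
A successor $B'$ of a cell is safe if it consists of $m\geq3$ cells. If it consists of two cells, then $x(B')\geq32/9>\lambda(6)$, and all successors of $B'$ are safe.
\end{lemma}

\begin{proof}
Let $m\geq3$. If $|T|\leq D(m)$, then $\delta\geq\lambda(3m)$ by \eqref{eq:D}, and $\delta\geq2(4/3)^m>4.6$. As $H_B$ is solvable, giants of degree $m\geq7$ are separated. For $m\geq8$ they are covered by $m(m-1)\leq D(m)$, and for $m=7$ they give $\delta>22$. For the other groups of Table~\ref{table}, the bound $(8/3)^m/|T|$ satisfies (S1), except in the following cases. In these we apply Lemma~\ref{lem:gain}. Each listed $Q$ is good by Proposition~\ref{prop:table}.
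$$\begin{array}{l|c|c|c|c}
T&Q,\ Q'&\gamma\geq&\delta>&\lambda(3m)\\ \hline
S_3&2,\ 1&2&6.3&4\\
S_4&2,\ 1&2&4.2&8/3\\
5{:}4&2,\ 1&2&13&64/9\\
A_5,\ S_5&\text{part (ii)}&4,\ 8&8.9&64/9\\
\PGL_2(5)&2,\ 1&2&5.9&4\\
A_6,\ S_6&5{:}2,\ 5&10&4.9&4\\
\GL_3(2)&2,\ 1&2&11&8\\
\AGL_3(2)&7,\ 7&7&13&8/3\\
\PGaL_2(8)&7,\ 7&7&31&64/9\\
M_{12}&5,\ 5&5&6.7&4
\end{array}$$
In the situation of (S2) one has $r\leq m$ and $|T|\leq m$, so $\delta\geq(8/3)^m/m\geq r+1$.

Now let $B'$ consist of two cells. Then $x(B')\geq32/9$ by Lemma~\ref{lem:step}(i), and $H_{B'}$ is solvable. Let a successor consist of $m$ translates of $B'$. If $m=2$, then $\delta>6$. If $m\geq3$, we have $\lambda(6m)\leq\lambda(3m)$, and Lemma~\ref{lem:step} gives the estimates above with the gain $(4/3)^m$. This suffices unless the group on the $m$ translates is $S_5$ or $S_6$. For these, a further factor $2$ suffices.

To obtain it, consider the group induced on the $2m$ cells. If it is a proper subgroup of $S_2\wr S_m$, then Lemma~\ref{lem:step}(i), applied to the cells, gives the factor. Otherwise a transposition in $S_m$ generates a good subgroup, with witness $S_3$, and Lemma~\ref{lem:gain}(i) gives the factor.
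\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:groups}]
Start from the given block if $w=2$, and from a point if $w\geq3$. Pass to successors until $\Omega$ is reached. By Lemmas~\ref{lem:safe}, \ref{lem:start} and~\ref{lem:cells}, every block $B$ in this chain satisfies $x(B)\geq\lambda(\nu(B))$.
\end{proof}

\section{Existence of Picard-Vessiot rings}\label{sec:existence}

\begin{prop}\label{prop:two}
Let $\G$ have a presentation with $|\Omega|=m$ and with $u\geq0$ Heisenberg bundles of rank $2$. Then $\G$ has an object of degree at most $2^{um}D(m)$.
\end{prop}

\begin{proof}
We use induction on $m$, and for fixed $m$ on $u$. For $m=1$ apply Proposition~\ref{prop:passage}. If $\Omega=\Omega'\sqcup\Omega''$ is disconnected, we first treat the quotient of $\G$ presented by $\Omega'$, and then the fibre, which is presented by $\Omega''$. The bound follows from \eqref{eq:D}. So let $\Pi$ be transitive.

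Suppose that for some $W_j$ the module $V_i$ has a $\Pi_i$-stable line. Its generator has two eigenlines in each of the $m$ fibres of $W_j$. On a cover of $\G$ of degree at most $2^m$, the bundle $W_j$ is therefore a sum of two line bundles. This lowers $u$, and we are done.

Next, let $B$ be a minimal block of size $b>1$, and suppose that its primitive group $H$ is not large. The group $\Pi$ permutes the $|H|^{m/b}$ ways of identifying each translate of $B$ with $B$ by some element of $\Pi$. Pass to the cover of $\G$ defined by the stabilizer of one of them. There $\Omega$ consists of $b$ copies of a cover of degree $m/b$, and on the latter we get a presentation with $ub$ Heisenberg bundles. By induction and \eqref{eq:D}, there is an object of degree at most
$$D(b)^{m/b}\cdot2^{um}D(m/b)\leq2^{um}D(m).$$

In the remaining case Theorem~\ref{thm:groups} applies, and Proposition~\ref{prop:passage} gives an object of degree at most $2^{(1+u)m}/\lambda(m)$.
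\end{proof}

\begin{thm}\label{thm:gerbe}
Let $k$ be any field, and let $\G$ be a gerbe over $k$ with a faithful vector bundle $M$ of rank $n\geq1$. Then $\G(\ell)\neq\emptyset$ for a separable extension $\ell/k$ of degree at most $D(n)$.
\end{thm}

\begin{proof}
The frame bundle of $M$ is a homogeneous space of $\GL_n$. If $k$ is finite, it has a rational point by Lang's theorem. So let $k$ be infinite, and replace $\G$ by a subgerbe as in Theorem~\ref{thm:minimal}.

If $M=M'\oplus M''$ non-trivially, we apply induction on $n$, first to the quotient which acts faithfully on $M'$ and then to the fibre, and use \eqref{eq:D}. Otherwise Corollary~\ref{cor:clifford} gives a presentation by one bundle of rank $w$ on a cover of degree $m=n/w$. For $w\leq2$ we apply Proposition~\ref{prop:two}, noting that $2^mD(m)\leq D(2m)$. For $w\geq3$ we apply Theorem~\ref{thm:groups} and Proposition~\ref{prop:passage}.
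\end{proof}

\begin{thm}\label{thm:pv}
Let $M\in\C$ be dualizable of rank $n\geq1$. Then $M$ has a Picard-Vessiot ring over a separable extension $\ell/k$ with $[\ell:k]\leq D(n)$.
\end{thm}

\begin{proof}
The abelian tensor category $\tenscat{M}$ generated by $M$ and its dual is Tannakian over $k$ (\cite[Rem.~5.2]{Mau}). By \cite{De}, its fibre functors form a gerbe, on which $M$ defines a faithful vector bundle of rank $n$. Theorem~\ref{thm:gerbe} gives a fibre functor $\omega$ over a field $\ell$ as stated. The objects of $\tenscat{M\otimes_k\ell}$ are $\ell$-modules in $\tenscat{M}$, and $N\mapsto\omega(N)\otimes_{\ell\otimes_k\ell}\ell$ is an $\ell$-linear fibre functor on them. By \cite[Thm.~6.5]{Mau}, such fibre functors correspond to PV-rings for $M\otimes_k\ell$.
\end{proof}

\begin{cor}\label{cor:moduli}
\begin{enumerate}
\item Every homogeneous space of $\GL_n$ over a field has a point over a separable extension of degree at most $D(n)$.
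\item In characteristic zero, every algebraic structure on $\mathbb P^N$ with finite automorphism group, in the sense of \cite{Br}, has a model on $\mathbb P^N$ over an extension of its field of moduli of degree at most $D(N+1)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem~\ref{thm:gerbe} to the quotient stack and use Hilbert's Theorem 90. In (ii), the gerbe of models is a subgerbe of $B\PGL_{N+1}$ over the field of moduli (\cite[Sect.~3]{Br}). Apply the theorem to its preimage in $B\GL_{N+1}$.
\end{proof}

\section{Optimality of the bound}\label{sec:optimal}

The index $\ind(Y)$ of a variety is the greatest common divisor of the degrees of its closed points. For extensions $k_0$ and $F$ of $\CC$, we write $k_0F$ for the field of fractions of $k_0\otimes_\CC F$.

Call a pair $(n,d)$ \emph{realizable} if there are a finitely generated field $F/\CC$, an \'etale $F$-algebra $E$ of degree $n$, and a torsor $Y$ under an $F$-torus $T$, with the following properties.
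\begin{itemize}
\item[(R1)] The Galois module $\QQ\oplus(X^*(T)\otimes\QQ)$ embeds into the permutation module $\QQ^n$ of $E$.
\item[(R2)] For every field $k_0\supseteq\CC$ and every torsor $Z$ under a $k_0$-torus, the index of $Y\times Z$ over $k_0F$ is divisible by $d\cdot\ind(Z)$.
\end{itemize}

\begin{lemma}\label{lem:realizable}
For every $n$, the pair $(n,D(n))$ is realizable.
\end{lemma}

\begin{proof}
The pair $(1,1)$ is realizable. If $(n,d)$ and $(n',d')$ are, then so is $(n+n',dd')$, by taking products over $FF'$. We show that $(pn,pd^p)$ is realizable for every prime $p$. Using $p=2$ repeatedly, and possibly $p=3$ at the end, this gives the claim for $n=2^i$ and $n=3\cdot2^i$, and hence for all $n$.

Let $F_2$ be the composite, in the above sense, of $p$ copies of $F(z)$. Let $F_1$ be the fixed field of their cyclic permutation. View $E$ and $Y$ over $F_2$ through the first copy, and put $Y_1=\Res_{F_2/F_1}Y$. Over $F_1(c)$, with a new variable $c$, take the product of $Y_1$ and the torsor defined by $N_{F_2/F_1}(y)=c$. It satisfies (R1) for the algebra of degree $pn$ obtained from $E$ by restriction of scalars.

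To check (R2), put $K_i=k_0F_i$ and $j=d^p\ind(Z)$. Over $K_2$, the torsor $Y_1$ is the product of the $p$ copies of $Y$. Applying (R2) $p$ times shows that $j$ divides the index of $Y_1\times Z$ over $K_2$.

Let $\ell=\ell_0((\pi))$ be a finite extension of $K_1((c))$ over which all our torsors are trivial. Taking leading coefficients shows that $H^1$ of a torus over $\ell_0$ injects into its $H^1$ over $\ell$. So $Y_1\times Z$ has a point over $\ell_0$. If $K_2\subseteq\ell_0$, then $pj$ divides $[\ell_0:K_1]$. Otherwise $j$ divides $[\ell_0\otimes_{K_1}K_2:K_2]=[\ell_0:K_1]$. In that case $c$ is a norm from an unramified extension of $\ell$ of degree $p$, so $p$ divides the ramification index. In both cases $pj$ divides $[\ell:K_1((c))]$, which proves (R2).
\end{proof}

The following construction generalizes Seidenberg's example, in which the torsor is a conic.

\begin{thm}\label{thm:sharp}
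For every $n\geq1$ there are an ordinary differential field of characteristic zero, with constants $k$, and a differential module $M$ of rank $n$ over it with the following property. If $M$ has a Picard-Vessiot ring over a finite extension $\ell/k$, then $D(n)$ divides $[\ell:k]$.
\end{thm}

\begin{proof}
Let $k=F$, $E$, $T$ and $Y$ realize $(n,D(n))$. By (R1) there is an epimorphism $q:\Res_{E/k}\Gm\to T$. As $k$ is uncountable, we can choose $\xi\in E$ whose $n$ images in $\bar k$ are linearly independent over $\QQ$. The element $dq(\xi)$ of $\mathrm{Lie}(T)$ defines a vector field on $Y$, hence a derivation of $k(Y)$.

Over $\bar k$ we may identify $Y$ with $T$. The characters then form a basis of eigenvectors of the coordinate ring, with pairwise distinct eigenvalues. So this ring is differentially simple with constants $\bar k$, and the constants of $k(Y)$ are $k$.

Let $M$ be the module of the system $y'=\xi y$ on $E\otimes_kk(Y)$, and let $R$ be a PV-ring for $M$ over $\ell$. The solutions span $E\otimes_kR$ over $R$, and $\ell$ is infinite. Hence some solution $y$ has non-zero norm $N(y)$. Since $N(y)'=\Tr(\xi)N(y)$ and $R$ is simple, $y$ is a unit.

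Let $\eta\in Y(k(Y))$ be the generic point. Both $\eta$ and $q(y)$ have logarithmic derivative $dq(\xi)$. So the point $q(y)^{-1}\eta\in Y(R)$ has constant coordinates, and $Y(\ell)\neq\emptyset$. By (R2), $D(n)$ divides $[\ell:k]$.
\end{proof}

\end{document}
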